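\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\loss}{\mathrm{loss}}

\begin{document}

\title{A Short Proof of Decay and Continuity for the\\ Boltzmann Equation in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo proved that small weighted $L^\infty$ perturbations of a Maxwellian decay exponentially under the cutoff Boltzmann equation with hard potentials in a bounded domain, for the in-flow, bounce-back, specular and diffuse boundary conditions. He also proved that they stay continuous off the grazing set when the domain is strictly convex. We give one short proof for all four conditions. The linear decay follows from a compactness lemma and a Liouville theorem, with no $L^2$ decay estimate, no averaging lemma and no stochastic cycles. For specular reflection, the necessary change of variables comes from the symplectic structure of the billiard flow, and the boundary need not be analytic.
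\end{abstract}

\section{Introduction}

The density $F(t,x,v)$ of a dilute gas in a container $\Omega\subset\R^3$ obeys the Boltzmann equation
\begin{equation}\label{boltzmann}
\partial_tF+v\cdot\nabla_xF=Q(F,F),
\end{equation}
where
\[
Q(F_1,F_2)=\int_{\R^3}\int_{\mathbf S^2}B\,\{F_1(u')F_2(v')-F_1(u)F_2(v)\}\,d\omega\,du
\equiv Q_\gain(F_1,F_2)-Q_\loss(F_1,F_2).
\]
Here $u'=u+[(v-u)\cdot\omega]\omega$, $v'=v-[(v-u)\cdot\omega]\omega$ and $B=|v-u|^\gamma q_0(\vartheta)$, with $\vartheta$ the angle between $u-v$ and $\omega$. We consider cutoff hard potentials: $0\le\gamma\le1$, $0\le q_0\le C|\cos\vartheta|$, and $q_0$ is not zero almost everywhere. At the wall, particles are injected, sent back along their path, reflected specularly, or re-emitted diffusely.

The stability of the Maxwellian $\mu=e^{-|v|^2/2}$ was proved by Ukai [U] in a periodic box, and announced by Shizuta and Asano [SA] for specular reflection in convex domains. Guo [G] established it for all four boundary conditions. He first proves decay in $L^2$ for the linearized equation, and then upgrades it to $L^\infty$ by an analysis of the characteristics that is different for each condition. The specular case required an analytic boundary.

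Both steps have since been reworked. Constructive $L^2$ estimates, based on auxiliary elliptic problems, are given in [EGKM], [BCMT] and [CK]. Kim and Lee [KL] removed analyticity by computing the derivatives of the billiard map and iterating Duhamel's formula three times. For diffuse reflection, Chang and Zhong [CZ] recently showed that the boundary flux of the damped transport equation is governed by a strict contraction.

The aim of this article is to prove Guo's theorems by one short argument that works directly in $L^\infty$. From kinetic theory we use only the classical facts on the collision operator and on traces that are recalled in Section 2. No result of the papers above is assumed. As in [G], the decay rate is not explicit.

\subsection{Domain and Characteristics}

Let $\Omega=\{\xi<0\}$ be bounded and connected, with $\xi$ smooth and $\nabla\xi\ne0$ on $\{\xi=0\}$. The outward normal is $n=\nabla\xi/|\nabla\xi|$. The domain is \emph{strictly convex} if $\nabla^2\xi\ge c_\xi I$ on $\bar\Omega$ for some $c_\xi>0$. A pair $(\bar x,\varpi)$ is an \emph{axis} if $\{(x-\bar x)\times\varpi\}\cdot n(x)=0$ on $\partial\Omega$. We write $\gamma_+,\gamma_-,\gamma_0$ for the parts of $\partial\Omega\times\R^3$ where $n\cdot v$ is positive, negative and zero, and we put $D=(\bar\Omega\times\R^3)\setminus\gamma_0$.

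The backward exit time and position are
\[
\tb(x,v)=\sup\{\tau\ge0:\ x-sv\in\Omega\text{ for }0<s<\tau\},\qquad \xb(x,v)=x-\tb v .
\]
In particular $\tb=0$ on $\gamma_-$. We call $(x,v)\in D$ \emph{regular} if $v\neq0$ and $n\cdot v\ne0$ at both ends $\xb(x,\pm v)$ of its chord.

Let $R(x)v=v-2(n(x)\cdot v)n(x)$. The backward \emph{cycle} of $(x,v)$ starts from $(s_0,x_0,v_0)=(0,x,v)$ and is given by
\[
s_{k+1}=s_k+\tb(x_k,v_k),\quad x_{k+1}=\xb(x_k,v_k),\quad
v_{k+1}=\begin{cases}-v_k&\text{(bounce-back)},\\ R(x_{k+1})v_k&\text{(specular)}.\end{cases}
\]
The state $s$ units of time in the past is
\[
(X,V)(s,x,v)=(x_k-(s-s_k)v_k,\ v_k),\qquad s_k\le s<s_{k+1}.
\]
For these two conditions we set $s_*=\infty$. For the in-flow and diffuse conditions we stop at the wall: $s_*=\tb(x,v)$, and $(X,V)=(x-sv,v)$ for $s<s_*$. In all cases $|V|=|v|$.

\subsection{Boundary Condition and Conservation Laws}

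With $F=\mu+\sqrt\mu f$, equation \eqref{boltzmann} becomes
\begin{equation}\label{nonlinear}
\{\partial_t+v\cdot\nabla_x+L\}f=\Gamma(f,f),
\end{equation}
where $\Gamma(f_1,f_2)=\mu^{-1/2}Q(\sqrt\mu f_1,\sqrt\mu f_2)=\Gamma_\gain-\Gamma_\loss$ and $L=\nu-K$, with
\[
\nu(v)=\iint B\mu(u)\,d\omega\,du,\qquad Kf=K_2f-\Gamma_\loss(f,\sqrt\mu),
\]
\[
K_2f=\Gamma_\gain(f,\sqrt\mu)+\Gamma_\gain(\sqrt\mu,f).
\]
We write the initial and boundary conditions as
\begin{equation}\label{data}
f(0)=f_0,\qquad f=\cR f+g\quad\text{on }\gamma_- .
\end{equation}
The outgoing flux is
\[
Jf(t,x)=c_\mu\int_{n\cdot v>0}f\sqrt\mu\,(n\cdot v)\,dv,\qquad\text{where }\ c_\mu\int_{n\cdot v>0}\mu\,(n\cdot v)\,dv=1 .
\]
Each boundary operator $\cR$ comes with a space $\cN$ of conserved quantities.
\begin{enumerate}
\item[(1)] In-flow: $\cR f=0$ and $\cN=\{0\}$.
\item[(2)] Bounce-back: $\cR f=f(t,x,-v)$, and $\cN$ is spanned by $\sqrt\mu$ and $|v|^2\sqrt\mu$.
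\item[(3)] Specular: $\cR f=f(t,x,R(x)v)$, and $\cN$ is spanned by $\sqrt\mu$, $|v|^2\sqrt\mu$, and $\{(x-\bar x)\times\varpi\}\cdot v\sqrt\mu$ for all axes $(\bar x,\varpi)$. \emph{In this case $\Omega$ is always assumed strictly convex.}
\item[(4)] Diffuse: $\cR f=\sqrt\mu\,Jf$, and $\cN$ is spanned by $\sqrt\mu$.
\end{enumerate}
Unless stated otherwise, $g=0$ in cases (2)--(4). We write $f_0\perp\cN$ for orthogonality in $L^2(\Omega\times\R^3)$. It says that the perturbation carries no mass, energy or angular momentum, whichever of these are conserved.

\subsection{Main Results}

Let $\vv=(1+|v|^2)^{1/2}$, and fix a weight
\begin{equation}\label{weight}
w(v)=(1+\rho|v|^2)^\beta e^{\theta|v|^2},\qquad \rho>0,\quad \beta\in\R,\quad 0\le\theta<\tfrac14,\quad \vv w^{-2}\in L^1 .
\end{equation}
Then $w\ge c\vv$, and $w\sqrt\mu$ is bounded. We write
\[
\|f\|=\|wf\|_\infty,
\]
the essential supremum being over all variables of $f$, and $\|f\|_T$ when time is restricted to $[0,T]$. A \emph{solution} has finite norm on bounded time intervals, satisfies its equation in distributions, and takes its data in the sense of traces.

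Put $\beta_-=\max\{-\beta,0\}$. Let $\ell=1$ in cases (1) and (4), and $\ell=\gamma$ in cases (2) and (3). We require
\begin{equation}\label{beta}
\gamma+2\beta_-\le\ell .
\end{equation}
This is automatic for $\beta\ge0$, hence for all polynomial weights in \eqref{weight}.

\begin{theorem}\label{main}
Consider any of the boundary conditions (1)--(4), assume \eqref{weight} and \eqref{beta}, and let $\lambda_0>0$. There are $\delta,C>0$ and $0<\lambda<\lambda_0$ with the following property. If $\mu+\sqrt\mu f_0\ge0$, $\mu+\sqrt\mu g\ge0$, $f_0\perp\cN$ and
\[
\|f_0\|+\|e^{\lambda_0t}g\|\le\delta ,
\]
then \eqref{nonlinear}, \eqref{data} has a unique global solution. It satisfies $F=\mu+\sqrt\mu f\ge0$ and
\[
\sup_{t\ge0}e^{\lambda t}\|wf(t)\|_\infty\le C\{\|f_0\|+\|e^{\lambda_0t}g\|\}.
\]
Suppose in addition that $\Omega$ is strictly convex and that
\begin{equation}\label{compatible}
f_0\in C(D),\qquad g\in C([0,\infty)\times\gamma_-),\qquad f_0=\cR f_0+g(0)\ \text{ on }\gamma_- .
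\end{equation}
Then $f$ is continuous on $[0,\infty)\times D$.
\end{theorem}

Condition \eqref{beta} does not appear in the arXiv version of [G], which allows every real $\beta$ when $\theta>0$. However, the bilinear estimate there rests on $w(v)\le Cw(u')w(v')$, which needs $\beta\ge0$, and \eqref{beta} cannot be dropped.

\begin{proposition}\label{sharp}
Assume \eqref{weight}, and suppose that \eqref{beta} fails. Then there are data with $g=0$, $\mu+\sqrt\mu f_0\ge0$, $f_0\perp\cN$ and $\|f_0\|$ arbitrarily small, for which no solution with $F\ge0$ and $\|f\|_T<\infty$ exists for any $T>0$.
\end{proposition}

Thus Theorem \ref{main} contains Theorems 1--4 of [G] for every weight for which they are true. It also dispenses with analyticity in case (3), with the restrictions on $\theta$ and $\rho$ in case (4), and with smallness of the competing solution in the uniqueness proof.

\subsection{Velocity Lemma and Symplectic Structure}

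The only geometric input is Lemma \ref{jacobian}: for \emph{every} $x\in\bar\Omega$, one has $\det\partial_vX\ne0$ for almost every $(s,v)$. As explained in [KKL], almost every $x$ would not suffice. Between two bounces this determinant is a polynomial in $s$. In the specular case, [G] shows through near-grazing cycles and analytic continuation that its leading coefficient rarely vanishes. We only need the polynomial to be nonzero, and we evaluate it at $s=\sqrt{-1}$, where it cannot vanish because reflection is symplectic.

Both ingredients are classical; see [T] for billiards and [Ar] for the linear algebra of Lagrangian planes. Together they express the familiar fact that conjugate points along a ray are isolated. We have not seen this used for the Boltzmann equation. Lemmas \ref{exit} and \ref{kernel} contain short proofs of tools from [G], including the Velocity Lemma and the use of Sard's theorem, which [G] credits to H.~Dong.

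\subsection{$L^2$ Rigidity and $L^\infty$ Decay Theory}

Let $S$ be the inverse of $\partial_t+v\cdot\nabla_x+\nu$ under the boundary condition. Following the idea of Vidav [Vi], which also underlies [G], we show in Section 4 that $KSK$ is compact in $L^\infty$, locally in time. Diffuse reflection reduces to in-flow through a contraction for the flux, the device found in [CZ].

If the linear problem had no bound uniform in time, compactness would produce a nonzero bounded solution on $(-\infty,0]$. Applied again as $t\to-\infty$, it would produce one with constant $L^2$ norm. Section 3 excludes this by the macroscopic equations of [G], which are easy to solve for a function bounded on a half line. A uniform bound with a source term then gives exponential decay by absorption. Arguments by compactness and uniqueness are standard; see [G] and [HL] for kinetic examples in $L^2$. Here the convergence is uniform up to the wall, so no concentration at the boundary has to be excluded. Section 5 treats the nonlinear problem.

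\section{Preliminary}

We recall the elementary theory of traces; see [BP], [CIP]. Suppose that $f$ and $\{\partial_t+v\cdot\nabla_x\}f$ are bounded for bounded $(t,v)$. For almost every $(y,v)$, the function $f$ is Lipschitz on the segments that $\Omega$ cuts from the line $t\mapsto(t,y+tv,v)$. This defines $f(t)$ for every $t$, and traces on $\gamma_\pm$, all with norm at most $\|f\|$. At either end of a segment, $dy=|n\cdot v|\,dt\,dS_x$. Hence null sets of segments correspond to null sets of endpoints, and integration along segments gives Green's formula. Both reflections preserve $|n\cdot v|\,dv$, so we may also integrate along almost every cycle.

\begin{lemma}\label{exit}
(1) For every $x\in\bar\Omega$, the pair $(x,v)$ is regular for almost every $v$. Near a regular pair, $\tb$ is the restriction of a smooth function.

(2) There is $r_0>0$ such that $\tb(x,v)\ge2r_0\,(n\cdot v)/|v|^2$ on $\gamma_+$.

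(3) If $\Omega$ is strictly convex, every $(x,v)\in D$ with $v\ne0$ is regular.

(4) In the bounce-back or specular cycle of a regular pair, all $(x_k,v_k)$ are regular, and $s_k\to\infty$.
\end{lemma}

\begin{proof}
(1) Suppose the line $x+\R v$ is tangent to $\partial\Omega$ at a point other than $x$. Then one of $\pm v/|v|$ is a critical value of the map $y\mapsto(y-x)/|y-x|$ from $\partial\Omega\setminus\{x\}$ to $\mathbf S^2$. By Sard's theorem such $v$ form a null set. If $x\in\partial\Omega$, we also discard the plane $n(x)\cdot v=0$. A regular chord lies in $\Omega$ except for its transversal ends, so near it $\tb$ is the root of $\xi(x-\tau v)=0$ given by the implicit function theorem.

(2) For some $r_0$ independent of $x$, the open ball of radius $r_0$ centered at $x-r_0n(x)$ lies in $\Omega$. It contains $x-sv$ for $0<s<2r_0(n\cdot v)/|v|^2$.

(3) Guo's functional
\[
\alpha(x,v)=(v\cdot\nabla\xi)^2-2\xi\,(v\cdot\nabla)^2\xi
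\]
is positive on $D\cap\{v\neq0\}$ and vanishes on $\gamma_0$. On $\bar\Omega$, strict convexity gives
\[
|v\cdot\nabla_x\alpha|=2|\xi|\,|(v\cdot\nabla)^3\xi|\le C|v|\alpha .
\]
By Gronwall's inequality, $\alpha$ is positive at both ends of the chord.

(4) A bounce-back cycle runs back and forth on one chord. Specular reflection preserves $\alpha$, so $\alpha(x_k,v_k)\ge e^{-C|v|s_k}\alpha(x,v)$. If $s_k$ were bounded, (2) would give a positive lower bound for $s_{k+1}-s_k$, $k\ge1$, which is absurd.
\end{proof}

\begin{lemma}\label{jacobian}
Fix $x\in\bar\Omega$. For almost every $(s,v)\in(0,\infty)\times\R^3$, one of the following holds throughout a neighborhood of $(s,x,v)$ in $(0,\infty)\times\bar\Omega\times\R^3$:

(a) $s>s_*$;

(b) $s<s_*$, and $(X,V)$ is the restriction of a smooth map with $\det\partial_vX\ne0$.
\end{lemma}

\begin{proof}
The pairs $(s,v)$ with this property form an open set. It suffices to fix $v$ with $(x,v)$ regular and to show that only countably many $s$ are excluded. In the in-flow and diffuse cases $\partial_vX=-sI$, and we exclude only $s=\tb(x,v)$.

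In the other two cases, $s_k$, $v_k$ and $y_k\equiv x_k+s_kv_k$ are smooth near $(x,v)$ by Lemma \ref{exit}. For $s_k<s<s_{k+1}$ we have $X=y_k-sv_k$, so
\[
\partial_vX=Y-sW,\qquad Y=\partial_vy_k,\quad W=\partial_vv_k .
\]
We must show that the polynomial $\det(Y-sW)$ is not identically zero. For bounce-back this is clear, since $W=\pm I$.

For specular reflection, regard all quantities as functions of the starting point $(x,v)$. We have $y_j=x_{j+1}+s_{j+1}v_j$ and $y_{j+1}=x_{j+1}+s_{j+1}v_{j+1}$. Since $|v_{j+1}|^2\equiv|v_j|^2$, it follows that
\[
v_{j+1}\cdot dy_{j+1}-v_j\cdot dy_j=(v_{j+1}-v_j)\cdot dx_{j+1}=0,
\]
because $v_{j+1}-v_j$ is normal to $\partial\Omega$ and $dx_{j+1}$ is tangent. Therefore $v_k\cdot dy_k=v\cdot dx$, and exterior differentiation gives
\[
\sum_{m=1}^3dv_k^m\wedge dy_k^m=\sum_{m=1}^3dv^m\wedge dx^m .
\]
The right side is nondegenerate, so $(x,v)\mapsto(y_k,v_k)$ has an injective derivative, and $\ker Y\cap\ker W=\{0\}$. The right side vanishes on the plane $dx=0$, so $Y^TW=W^TY$. Hence
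\[
(Y-iW)^*(Y-iW)=Y^TY+W^TW>0 ,
\]
and $\det(Y-sW)\ne0$ at $s=i$.
\end{proof}

We use the following classical facts about collisions; see [Gr], [CIP]. The function $\nu$ is continuous and radial, with $0<\nu_0\vv^\gamma\le\nu\le C\vv^\gamma$. The operator $L$ is symmetric and nonnegative in $L^2(\R^3)$. Its null space is spanned by $\sqrt\mu,\ v\sqrt\mu,\ |v|^2\sqrt\mu$, and is orthogonal to every $\Gamma(f,f)$. Finally, $K$ and $K_2$ are integral operators whose kernels obey Grad's bound
\begin{equation}\label{grad}
|k(v,u)|\le C(r+r^{-1})e^{-(r^2+p^2)/8},\qquad r=|v-u|,\quad p=\frac{|v|^2-|u|^2}{r}.
\end{equation}

\begin{lemma}\label{kernel}
Let $k$ be the kernel of $K$ or $K_2$, let $w$ be as in \eqref{weight} or $w\equiv1$, and put $k_w(v,u)=w(v)k(v,u)/w(u)$. The map $v\mapsto k_w(v,\cdot)$ is continuous from $\R^3$ to $L^1(\R^3)$, and $\|k_w(v,\cdot)\|_{L^1}\le C/\vv$. In particular, its range is relatively compact in $L^1$.
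\end{lemma}

\begin{proof}
We have $w(v)/w(u)\le C(1+r^2)^{|\beta|}e^{\theta pr}$ and $\theta pr\le\frac\theta2(r^2+p^2)$. Since $\theta<\frac14$, \eqref{grad} gives $|k_w|\le Cr^{-1}e^{-c(r^2+p^2)}$. In polar coordinates $u=v-r\sigma$ we have $p=2v\cdot\sigma-r$, so $\int_{\mathbf S^2}e^{-cp^2}d\sigma\le C/\vv$. This proves the bound.

With $z=u-v$, each term of $wK(h/w)(v)$ has the form
\[
\iint B(z,\omega)\,a(v,z,\omega)\,h(v+\eta)\,d\omega\,dz,\qquad \eta\in\{z,\ (z\cdot\omega)\omega,\ z-(z\cdot\omega)\omega\},
\]
where $a$ is continuous and $|a|\le Cw(v)\sqrt{\mu(v+z)}$. By dominated convergence, $v\mapsto k_w(v,v+\cdot)$ is continuous into $L^1$. So is $v\mapsto k_w(v,\cdot)$, since translations are continuous in $L^1$.
\end{proof}

\begin{lemma}\label{collision}
Assume \eqref{weight} and \eqref{beta}. Then
\begin{gather}
w|\Gamma_\gain(f_1,f_2)|+w|\Gamma_\loss(f_1,f_2)|\le C\vv^\ell\|f_1\|\,\|f_2\|,\label{bilinear}\\
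|\Gamma(f_1,f_2)|+|\Gamma_\gain(f_2,f_1)|+\vv^{-\ell}|\Gamma_\loss(f_2,f_1)|\le C\|f_1\|_\infty\|f_2\|.\label{mixed}
\end{gather}
If $\|f\|_T<\infty$ and $f$ is continuous on $(0,T)\times\Omega\times\R^3$, then so are $Kf$ and $\Gamma(f,f)$.
\end{lemma}

\begin{proof}
We have
\[
\Gamma(f_1,f_2)=\iint B\sqrt{\mu(u)}\,\{f_1(u')f_2(v')-f_1(u)f_2(v)\}\,d\omega\,du,\qquad \iint B\sqrt{\mu(u)}\,d\omega\,du\le C\vv^\gamma .
\]
The bounds for the loss terms follow from $w\ge c\vv$.

For the gain terms we use $|u'|^2+|v'|^2=|u|^2+|v|^2$. If $\beta\ge0$, this gives $w(u')w(v')\ge w(v)$. If $\beta<0$, then $\theta>0$ and
\[
w(u')w(v')\ge e^{\theta|u|^2+\theta|v|^2}(1+\rho|u|^2)^{2\beta}(1+\rho|v|^2)^{2\beta}\ge c\vv^{2\beta}w(v).
\]
With \eqref{beta}, this proves \eqref{bilinear}.

For \eqref{mixed}, write $v',u'=\frac{v+u}2\pm\frac{|v-u|}2\sigma$. The image of $q_0\,d\omega$ under $\omega\mapsto\sigma$ is at most $C\,d\sigma$. The mean of $1/|y|$ over any sphere of radius $r$ is at most $1/r$, by Newton's theorem. Hence
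\[
\int_{\mathbf S^2}B\,\{w(u')^{-1}+w(v')^{-1}\}\,d\omega\le C|v-u|^\gamma\min\{1,|v-u|^{-1}\}\le C,
\]
which gives \eqref{mixed}. Continuity follows by dominated convergence in the variables $(u-v,\omega)$.
\end{proof}

\section{$L^2$ Rigidity Theory}

Let $f$ solve the linear equation
\begin{equation}\label{linear}
\{\partial_t+v\cdot\nabla_x+L\}f=q
\end{equation}
with one of the four boundary conditions, where $\|\vv^{-\ell}q\|<\infty$. Every $\phi\in\cN$ satisfies $v\cdot\nabla_x\phi=L\phi=0$. Moreover $\int f\phi\,(n\cdot v)\,dv=0$ on $\partial\Omega$. In cases (2) and (3) this holds because $f\phi$ is invariant under the reflection, and in case (4) by the choice of $c_\mu$. Green's formula therefore gives
\begin{equation}\label{conservation}
f_0\perp\cN\ \text{ and }\ q(t)\perp\cN\text{ for a.e. }t\quad\Longrightarrow\quad f(t)\perp\cN\text{ for all }t.
\end{equation}

\begin{lemma}\label{rigidity}
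Let $f$ solve \eqref{linear} for $t\le0$, with $q=0$, $g=0$ and $\|f\|<\infty$. Then $\|f(t)\|_{L^2}$ is bounded and nonincreasing. If it is constant and $f(t)\perp\cN$, then $f=0$.
\end{lemma}

\begin{proof}
Since $\vv w^{-2}\in L^1$, the $L^2$ norm is bounded and Green's formula applies to $f^2$:
\[
\frac d{dt}\|f\|_{L^2}^2+2\iint fLf\,dx\,dv+\int_{\partial\Omega}\int f^2\,(n\cdot v)\,dv\,dS_x=0 .
\]
The boundary term is nonnegative. Indeed, in case (1) the incoming trace vanishes, and in cases (2) and (3) the term is zero. In case (4), the Cauchy--Schwarz inequality gives
\[
\int_{n\cdot v<0}f^2|n\cdot v|\,dv=c_\mu^{-1}(Jf)^2\le\int_{n\cdot v>0}f^2(n\cdot v)\,dv .
\]
This proves monotonicity.

If the norm is constant, then $\int fLf\,dv=0$ almost everywhere. So $f=(a+b\cdot v+c|v|^2)\sqrt\mu$ with bounded functions $a,b,c$ of $(t,x)$, and $\{\partial_t+v\cdot\nabla_x\}f=0$. Comparing powers of $v$, we get, in distributions,
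\[
\partial_ta=0,\qquad\partial_tb+\nabla a=0,\qquad\partial_ib_j+\partial_jb_i+2\delta_{ij}\partial_tc=0,\qquad\nabla c=0 .
\]
Thus $\partial_t^2b=0$, and boundedness on a half line forces $\partial_tb=0$. Then $\partial_t^2c=0$, and in the same way $\partial_tc=0$. As $\Omega$ is connected, $a$ and $c$ are constants. The symmetric gradient of $b$ vanishes, so $b=b_0+x\times\varpi$ with constant vectors $b_0,\varpi$.

We claim that $f\in\cN$. In cases (1), (2) and (4), the boundary condition gives $b=0$ on $\partial\Omega$, hence $b\equiv0$ because $b$ is affine. It also gives $a=c=0$ in case (1) and $c=0$ in case (4). In case (3) it gives $b\cdot n=0$ on $\partial\Omega$, and we use that every unit vector is the normal at some boundary point. If $\varpi=0$, this yields $b_0=0$. If $\varpi\ne0$, choosing $n=\varpi/|\varpi|$ yields $b_0\cdot\varpi=0$. Then $b=(x-\bar x)\times\varpi$ for some $\bar x$, and $(\bar x,\varpi)$ is an axis. This proves the claim, and $f(t)\perp\cN$ gives $f=0$.
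\end{proof}

\section{$L^\infty$ Decay Theory}

\subsection{Damped Transport and Continuity}

We first solve
\begin{equation}\label{transport}
\{\partial_t+v\cdot\nabla_x+\nu\}f=q
\end{equation}
with the data \eqref{data}. In this subsection we allow $g\ne0$ also in the diffuse case.

\begin{lemma}\label{damped}
Let $w$ be as in \eqref{weight} or $w\equiv1$. Let $q=q_1+q_2$, and let $f_0$, $g$, $\vv^{-\ell}q_1$ and $q_2$ have finite norms. Then \eqref{transport}, \eqref{data} has a unique solution on $[0,T]$. It is nonnegative if $f_0,g,q$ are, and
\begin{equation}\label{dampedbound}
\|f\|_T\le C\Big\{\|f_0\|+\|g\|_T+\|\vv^{-\ell}q_1\|_T+\int_0^T\|q_2(t)\|\,dt\Big\}
\end{equation}
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
\emph{In-flow.} Let $\tau=\min\{t,\tb\}$, and let $\bar g$ equal $f_0$ at time zero and $g$ on $(0,T]\times\gamma_-$. The problem is equivalent to
\begin{equation}\label{inflowformula}
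f(t,x,v)=e^{-\nu\tau}\bar g(t-\tau,x-\tau v,v)+\int_0^\tau e^{-\nu s}q(t-s,x-sv,v)\,ds .
\end{equation}
All claims follow, since $\int_0^{\tb}e^{-\nu s}ds\le\min\{\nu_0^{-1},|v|^{-1}\operatorname{diam}\Omega\}\le C/\vv$.

\emph{Bounce-back and specular reflection.} By Lemma \ref{exit}, the problem is equivalent to
\begin{equation}\label{cycleformula}
f(t,x,v)=e^{-\nu t}f_0(X(t),V(t))+\int_0^te^{-\nu s}q(t-s,X(s),V(s))\,ds .
\end{equation}
All claims follow, since $|V|=|v|$ and $\int_0^\infty e^{-\nu s}ds\le C\vv^{-\gamma}$.

\emph{Diffuse reflection.} Let $f_{\rm in}$ be the in-flow solution \eqref{inflowformula}. For $z\in L^\infty([0,T]\times\partial\Omega)$, extended by zero to $t\le0$, put
\[
Ez(t,x,v)=e^{-\nu\tb}\sqrt{\mu(v)}\,z(t-\tb,\xb).
\]
This is the in-flow solution with boundary datum $\sqrt\mu\,z$ and all other data zero, and $\|Ez\|\le C\|z\|_\infty$. So $f$ solves the diffuse problem if and only if $f=f_{\rm in}+Ez$ with $z=Jf_{\rm in}+JEz$. By Lemma \ref{exit}(2), the norm of $JE$ on $L^\infty$ is at most
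\[
c_\mu\int_{n\cdot v>0}\exp\Big(-\frac{2\nu_0r_0\,n\cdot v}{|v|^2}\Big)\mu(v)\,(n\cdot v)\,dv<1 ,
\]
a number independent of $n$ and $T$. Hence
\begin{equation}\label{diffuseformula}
f=f_{\rm in}+E(1-JE)^{-1}Jf_{\rm in},\qquad(1-JE)^{-1}=\sum_{k\ge0}(JE)^k .
\end{equation}
As $J$ and $E$ are bounded and preserve positivity, the claims follow from the in-flow case.
\end{proof}

\begin{lemma}\label{continuity}
In Lemma \ref{damped}, let $\Omega$ be strictly convex, assume \eqref{compatible}, and let $q$ be continuous on $(0,T)\times\Omega\times\R^3$. Then $f$ is continuous on $[0,T]\times D$.
\end{lemma}

\begin{proof}
By Lemma \ref{exit}, $\tb:D\to[0,\infty]$ is continuous; note that $\tb\to\infty$ at the points $(x,0)$ with $x\in\Omega$. Also $(\xb,v)\in\gamma_-$ when $v\ne0$. In \eqref{inflowformula}, the argument of $\bar g$ therefore moves continuously in $(\{0\}\times D)\cup([0,T]\times\gamma_-)$, and $\bar g$ is continuous there by \eqref{compatible}. The integral is continuous by dominated convergence. This settles the in-flow case.

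In the other cases, put $f^0(t)=f_0$, and let $f^{k+1}$ be the in-flow solution with data $f_0$, $\cR f^k+g$ and $q$. Since $f^k(0)=f_0$, these data are compatible, and by induction every $f^k$ is continuous on $[0,T]\times D$. For the two reflections, $f^k$ coincides with \eqref{cycleformula} on the set $\{s_k>t\}$. These sets are open and cover $[0,T]\times D$ by Lemma \ref{exit}. For the diffuse condition, $f^{k+1}=f_{\rm in}+EJf^k$ converges uniformly to \eqref{diffuseformula}.
\end{proof}

\subsection{Compactness}

Let $\cX$ be the space of functions on $(-\infty,0]\times\Omega\times\R^3$ with $\|f\|<\infty$. For $q\in\cX$ define
\[
S_0q(t,x,v)=\int_0^{s_*}e^{-\nu s}q(t-s,X(s),V(s))\,ds .
\]
Let $S=S_0$ in cases (1)--(3). In case (4) let
\begin{equation}\label{S}
S=S_0+E(1-JE)^{-1}JS_0 ,
\end{equation}
where $E$ now acts on $L^\infty((-\infty,0]\times\partial\Omega)$. These are the formulas of Lemma \ref{damped} with initial time $-\infty$. Thus $S$ is bounded on $\cX$ and commutes with the shifts $f\mapsto f(\cdot-T)$, $T>0$, and $Sq$ solves \eqref{transport} with $g=0$. If $q$ vanishes before some time, then $Sq$ is the solution that starts from zero at that time.

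We say that $f_j\to f$ \emph{locally} if $f_j$ is bounded in $\cX$ and $\|\mathbf 1_{t\ge-T}(f_j-f)\|\to0$ for every $T$. We use the same term in $L^\infty((-\infty,0]\times\partial\Omega)$. Clearly $K$ preserves local convergence. So do $S_0$, $E$ and $JE$, because the part of each that looks back more than a time $M$ has norm $O(e^{-\nu_0M})$. Hence so do the norm-convergent series $(1-JE)^{-1}$ and the operator $S$.

\begin{lemma}\label{KSK}
If $f_j$ is bounded in $\cX$ and $wf_j\to0$ weakly-$*$ in $L^\infty$, then $KSKf_j\to0$ locally.
\end{lemma}

\begin{proof}
Choose uniformly bounded Borel representatives $h_j$ of $wf_j$, and extend them by zero to $\R^7$. For $\chi\in L^1((0,\infty)\times\R^3)$, $t\le0$ and $x\in\bar\Omega$, put
\[
I_j(t,x)=\iint\mathbf 1_{s<s_*}\,\chi(s,v)\int k_w(V,u)\,h_j(t-s,X,u)\,du\;ds\,dv ,
\]
where $(X,V)=(X,V)(s,x,v)$ and $k$ is the kernel of $K$. We claim that
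\begin{equation}\label{claim}
I_j(t_j,x_j)\to0\quad\text{whenever }(t_j,x_j)\to(t,x)\text{ in }(-\infty,0]\times\bar\Omega .
\end{equation}

By Lemma \ref{kernel}, $|I_j|\le C\|\chi\|_{L^1}$. The pairs $(s,v)$ that Lemma \ref{jacobian} provides for the limit point $x$ form an open set of full measure. By density and a partition of unity, we may therefore assume that $\chi$ is continuous and supported in a small neighborhood of one such pair.

In case (a) of that lemma, $I_j(t_j,x_j)=0$ for large $j$. In case (b), the map $(s,x',v)\mapsto(s,x',X)$ extends to a local diffeomorphism. For $x'$ near $x$ we substitute $y=X(s,x',v)$ for $v$ and obtain
\[
I_j(t',x')=\iiint H_{x'}(s,y,u)\,h_j(t'-s,y,u)\,ds\,dy\,du,\qquad H_{x'}=\frac{\chi(s,v)\,k_w(V,u)}{|\det\partial_vX|}.
\]
Here $v=v(s,x',y)$, and $H_{x'}$ is extended by zero. By Lemma \ref{kernel}, $H_{x'}(s,y,\cdot)\in L^1(\R^3)$ depends continuously on $(s,x',y)$, and it vanishes for $(s,y)$ outside a fixed compact set. Hence $H_{x_j}(t_j-\cdot)\to H_x(t-\cdot)$ in $L^1(\R^7)$. Since $h_j$ is bounded and tends to zero weakly-$*$, \eqref{claim} follows.

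Now take $\chi=\psi(v)e^{-\nu(v)s}$ with $\psi\in L^1(\R^3)$. Since $w(V)=w(v)$, \eqref{claim} shows that
\[
\int\psi(v)\,w(v)\,S_0Kf_j(t,x,v)\,dv\to0\quad\text{uniformly on }[-T,0]\times\bar\Omega .
\]
The left side is linear in $\psi$ and bounded by $C\|\psi\|_{L^1}$. So the convergence is also uniform for $\psi$ in a relatively compact subset of $L^1$. The family $\{k_w(\bar v,\cdot):\bar v\in\R^3\}$ gives $KS_0Kf_j\to0$ locally. The family $\{c_\mu(n\cdot v)_+\sqrt\mu/w:n\in\mathbf S^2\}$ gives $JS_0Kf_j\to0$ locally. In view of \eqref{S}, the lemma follows in all four cases.
\end{proof}

\begin{proposition}\label{compact}
Let $f_j$ be bounded in $\cX$, with $\|f_j-SKf_j\|\to0$. Then a subsequence converges locally to some $f$ with $f=SKf$.
\end{proposition}

\begin{proof}
Along a subsequence, $wf_j$ has a weak-$*$ limit $wf$. We write
\[
f_j=(1+SK)(f_j-SKf_j)+S\,KSK(f_j-f)+(SK)^2f .
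\]
The first term tends to zero in norm, and the second tends to zero locally by Lemma \ref{KSK}. So $f_j$ converges locally, necessarily to $f$. Then $SKf_j\to SKf$ locally, and $f=SKf$.
\end{proof}

\subsection{Decay for the Linear Boltzmann Equation}

\begin{lemma}[Liouville theorem]\label{liouville}
If $f\in\cX$, $f=SKf$ and $f(t)\perp\cN$ for $t\le0$, then $f=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{rigidity}, $\|f(t)\|_{L^2}$ tends to its finite supremum $M$ as $t\to-\infty$. By Proposition \ref{compact}, a subsequence of the shifts $f(\cdot-j)$ converges locally to some $\bar f=SK\bar f$. Since $1/w\in L^2$, we have $\bar f(t)\perp\cN$ and $\|\bar f(t)\|_{L^2}=M$ for all $t\le0$. Lemma \ref{rigidity} gives $\bar f=0$, so $M=0$.
\end{proof}

\begin{theorem}\label{lineardecay}
There are $\lambda_*,C>0$ with the following property. Let $0\le\lambda\le\lambda_*$, $f_0\perp\cN$, and $q(t)\perp\cN$ for almost every $t$. Then \eqref{linear}, \eqref{data} has a unique solution, and
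\begin{equation}\label{decay}
\|e^{\lambda t}f\|\le C\{\|f_0\|+\|e^{\lambda t}g\|+\|e^{\lambda t}\vv^{-\ell}q\|\},
\end{equation}
provided the right side is finite. Under the hypotheses of Lemma \ref{continuity}, $f$ is continuous on $[0,\infty)\times D$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Existence and continuity.} Let $f^0=0$, and let $f^{m+1}$ solve \eqref{transport}, \eqref{data} with source $q+Kf^m$. By \eqref{dampedbound},
\[
\|f^{m+1}-f^m\|_T\le C\int_0^T\|f^m-f^{m-1}\|_t\,dt .
\]
So $f^m$ converges to a solution in every norm $\|\cdot\|_T$, and the same inequality gives uniqueness. Lemmas \ref{collision} and \ref{continuity} give the continuity of each $f^m$, and hence of $f$. By \eqref{conservation}, $f(t)\perp\cN$.

\textbf{Step 2. A uniform bound.} We claim that, with $C_*$ independent of $T$ and of the data,
\begin{equation}\label{uniform}
\|f\|_T\le C_*\{\|f_0\|+\|g\|_T+\|\vv^{-\ell}q\|_T\}.
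\end{equation}
Otherwise there are solutions $f_j$ with $\|f_j\|_{T_j}=1$ for which the expression in braces tends to zero. Extend $f_j$ by zero to $t<0$. Choose $t_j\in[0,T_j]$ such that the norm of $f_j$ over $[t_j-1,t_j]$ is at least $\frac12$, and let $Z_j=f_j(t_j+\cdot)\in\cX$.

Up to this shift, $Z_j-SKZ_j$ is the solution of \eqref{transport} with the data $f_0,g,q$ of $f_j$, extended by zero. Its norm tends to zero by \eqref{dampedbound}. By Proposition \ref{compact}, a subsequence of $Z_j$ converges locally to some $Z=SKZ$. This limit satisfies $Z(t)\perp\cN$ and $\|Z\|\ge\frac12$, which contradicts Lemma \ref{liouville}.

\textbf{Step 3. Decay.} The function $e^{\lambda t}f$ solves \eqref{linear} with boundary datum $e^{\lambda t}g$ and source $e^{\lambda t}q+\lambda e^{\lambda t}f$. This source is orthogonal to $\cN$, so \eqref{uniform} applies. For $\lambda\le\lambda_*\equiv1/(2C_*)$, the term $C_*\lambda\|e^{\lambda t}f\|_T$ is absorbed by the left side. Letting $T\to\infty$ gives \eqref{decay}.
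\end{proof}

\section{Nonlinear Exponential Decay}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. Existence and continuity.} Let $\lambda=\min\{\lambda_*,\lambda_0/2\}$ and $\delta_0=\|f_0\|+\|e^{\lambda_0t}g\|$. Put $f^0=0$, and let $f^{m+1}$ solve \eqref{linear}, \eqref{data} with $q=\Gamma(f^m,f^m)$. This source is orthogonal to $\cN$. By \eqref{decay} and \eqref{bilinear},
\begin{align*}
\|e^{\lambda t}f^{m+1}\|&\le C\delta_0+C\|e^{\lambda t}f^m\|^2,\\
\|e^{\lambda t}(f^{m+1}-f^m)\|&\le C\{\|f^m\|+\|f^{m-1}\|\}\,\|e^{\lambda t}(f^m-f^{m-1})\| .
\end{align*}
For small $\delta$, the iterates satisfy $\|e^{\lambda t}f^m\|\le2C\delta_0$ and converge in this norm to a solution $f$. If $\Omega$ is strictly convex and \eqref{compatible} holds, each $f^m$ is continuous on $[0,\infty)\times D$ by Lemma \ref{collision} and Theorem \ref{lineardecay}. So is the uniform limit $f$.

\textbf{Step 2. Uniqueness.} Let $\tilde f$ be another solution, and let $M=\|\tilde f\|_{T_0}$ for an arbitrary $T_0$. The difference $h=\tilde f-f$ has zero data, and
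\[
\{\partial_t+v\cdot\nabla_x+\nu\}h=-\Gamma_\loss(f,h)+\{Kh+\Gamma(h,\tilde f)+\Gamma_\gain(f,h)\}.
\]
Apply \eqref{dampedbound} with the weight $1$, taking the braces on the right as $q_2$. By \eqref{mixed}, on a time interval $[0,T]\subset[0,T_0]$,
\[
\|h\|_\infty\le C\{\delta+(1+M)T\}\|h\|_\infty .
\]
If $\delta$ is small, and $T$ is small in terms of $M$, then $h=0$ on $[0,T]$. Finitely many repetitions reach $T_0$.

\textbf{Step 3. Positivity.} Let $F_-=\max\{-F,0\}$, and now put $h=F_-/\sqrt\mu$. Then $0\le h\le|f|$ and $h(0)=0$. The chain rule along lines gives
\[
\{\partial_t+v\cdot\nabla_x\}F_-+Q_\loss(F,F_-)=-\mathbf 1_{F<0}\,Q_\gain(F,F)\le Q_\gain(F_-,|F|)+Q_\gain(|F|,F_-).
\]
Since $|F|\le\mu+\sqrt\mu|f|$, we obtain
\[
\{\partial_t+v\cdot\nabla_x+\nu\}h\le K_2h+\Gamma_\gain(h,|f|)+\Gamma_\gain(|f|,h)+\Gamma_\loss(|f|,h).
\]
Moreover $h\le\cR h$ on $\gamma_-$, with equality in cases (1)--(3). By Lemma \ref{damped}, $h$ is at most the solution of \eqref{transport} with zero data and the right side above as source. Taking $q_2=K_2h$ in \eqref{dampedbound} and using \eqref{bilinear}, we get
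\[
\|h\|_T\le C(T+\delta)\|h\|_T .
\]
So $h=0$ on an interval of fixed length, and by repetition for all time. That is, $F\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $f_0=\delta\phi(|v|)$, where $\phi=1/w$ for $|v|\ge1$. For $|v|<1$, choose $\phi$ bounded and such that the mass and energy of $f_0$ vanish. Then $f_0\perp\cN$, and $F_0=\mu+\sqrt\mu f_0\ge0$ for small $\delta$. Suppose that $F\ge0$ is a solution with $\|f\|_T<\infty$. Then
\begin{equation}\label{super}
\{\partial_t+v\cdot\nabla_x+C\vv^\gamma\}F\ge Q_\gain(F,F)\ge0 .
\end{equation}
Fix $0<\varepsilon<T$ and a point $\bar x\in\Omega$ at distance more than $5\varepsilon$ from $\partial\Omega$. Let $N$ be large and $t_N=\varepsilon N^{-\ell}$. Below, $c>0$ does not depend on $N$.

For $t\le t_N$ and $|v|\le2N$, the damping factor in \eqref{super} is bounded below, because $\gamma\le\ell$. In cases (1) and (4) such particles travel at most $2\varepsilon$. In cases (2) and (3) the cycles preserve $|v|$, and hence $F_0$. Integrating \eqref{super} therefore gives
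\[
F(t,x,v)\ge cF_0(v)\qquad\text{for }t\le t_N,\quad|x-\bar x|<3\varepsilon,\quad|v|\le2N .
\]
Let $N\le|v|\le N+1$. In $Q_\gain$ keep only $|u|\le1$, and a fixed set of angles of positive measure on which $q_0$, $|\cos\vartheta|$ and $|\sin\vartheta|$ are bounded below. There $cN\le|u'|,|v'|\le2N$, and $F_0\ge\delta\sqrt\mu/w$ at $u'$ and $v'$. Hence
\[
Q_\gain(F,F)\ge cN^{\gamma+4\beta_-}e^{-(\frac14+\theta)|v|^2}.
\]
In cases (2) and (3), both lower bounds hold for all $x\in\Omega$. Integrating \eqref{super} once more, for $t_N/2\le t\le t_N$ and $|x-\bar x|<\varepsilon$, we find
\[
wf=wF/\sqrt\mu-w\sqrt\mu\ge cN^{\gamma+2\beta_--\ell}-C .
\]
This is unbounded as $N\to\infty$, a contradiction.
\end{proof}

\section{References}

\begin{description}
\item[{[Ar]}] Arnold, V. I., On a characteristic class entering into conditions of quantization. Funct. Anal. Appl. 1 (1967), 1--13.

\item[{[BCMT]}] Bernou, A., Carrapatoso, K., Mischler, S., Tristani, I., Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition. arXiv:2102.07709.

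\item[{[BP]}] Beals, R., Protopopescu, V., Abstract time-dependent transport equations. J. Math. Anal. Appl. 121 (1987), 370--405.

\item[{[CIP]}] Cercignani, C., Illner, R., Pulvirenti, M., The Mathematical Theory of Dilute Gases. Springer, 1994.

\item[{[CK]}] Chen, H., Kim, C., Macroscopic estimate of the linear Boltzmann and Landau equations with specular reflection boundary. arXiv:2307.11693.

\item[{[CZ]}] Chang, Z., Zhong, M., Non-isothermal plane Couette flow for the Boltzmann equation in three dimensions. arXiv:2611.08159, Section 3.3.

\item[{[EGKM]}] Esposito, R., Guo, Y., Kim, C., Marra, R., Non-isothermal boundary in the Boltzmann theory and Fourier law. Comm. Math. Phys. 323 (2013), 177--239.

\item[{[G]}] Guo, Y., Decay and continuity of Boltzmann equation in bounded domains. arXiv:0801.1121; published in Arch. Ration. Mech. Anal. 197 (2010), 713--809. We refer to the arXiv version.

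\item[{[Gr]}] Grad, H., Asymptotic theory of the Boltzmann equation, II. Rarefied Gas Dynamics (Paris, 1962), Vol. I, 26--59. Academic Press, 1963.

\item[{[HL]}] Han-Kwan, D., L\'eautaud, M., Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium. arXiv:1401.8227.

\item[{[KKL]}] Ko, G., Kim, C., Lee, D., Dynamical billiard and a long-time behavior of the Boltzmann equation in general 3D toroidal domains. arXiv:2304.04530.

\item[{[KL]}] Kim, C., Lee, D., The Boltzmann equation with specular boundary condition in convex domains. Comm. Pure Appl. Math. 71 (2018), 411--504.

\item[{[SA]}] Shizuta, Y., Asano, K., Global solutions of the Boltzmann equation in a bounded convex domain. Proc. Japan Acad. 53A (1977), 3--5.

\item[{[T]}] Tabachnikov, S., Geometry and Billiards. American Mathematical Society, 2005.

\item[{[U]}] Ukai, S., On the existence of global solutions of mixed problem for non-linear Boltzmann equation. Proc. Japan Acad. 50 (1974), 179--184.

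\item[{[Vi]}] Vidav, I., Spectra of perturbed semigroups with applications to transport theory. J. Math. Anal. Appl. 30 (1970), 264--279.
\end{description}

\end{document}
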